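\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Extensions of invariant rings]{Extensions of invariant rings and generation by reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
Let $G$ be a finite linear group on $V$, let $W$ be its reflection subgroup, and let $H<G$. Broer and Chuai proved that $G=WH$ if $k[V]^H$ is free over $k[V]^G$. We show that finite projective dimension is enough, in any characteristic. Two subgroups with this property satisfy $G=W(H\cap H')$ whenever $[W:W\cap H\cap H']\neq0$ in $k$.

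For irreducible complex groups, freeness implies that $G$ is generated by $W$ and the normal core of $H$. If moreover $\dim V\neq2,4$ and $H$ does not contain the commutator subgroup, it implies that $G=W$. Both excluded dimensions contain counterexamples.
\end{abstract}

\maketitle

\section*{Introduction}
Let $V$ be a finite dimensional vector space over a field $k$, and $G<\GL(V)$ a finite group. A {\em reflection} is an element whose fixed space is a hyperplane. The reflections in $G$ generate a normal subgroup $W$. By the theorems of Shephard--Todd, Chevalley and Serre, $k[V]$ can only be free over $k[V]^G$ if $G=W$, and this condition is sufficient when $|G|\neq0$ in $k$, see~\cite{Be}.

Now let $H$ be a subgroup. Broer and Chuai~\cite[Theorem 4]{BC} proved that if $k[V]^H$ is free over $k[V]^G$, then
\begin{equation}\label{BCthm}
G=WH\quad\text{and}\quad k[V]^W\otimes_{k[V]^G}k[V]^H\simeq k[V]^{W\cap H}.
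\end{equation}
In the modular situation their hypothesis is restrictive, since it can fail even when $k[V]^G$ is a polynomial ring. Also, the condition $G=WH$ is far from sufficient for freeness, even over $\C$. In this article we weaken the hypothesis and strengthen the conclusion.

First, we show that $G=WH$ as soon as $k[V]^H$ has {\em finite projective dimension} over $k[V]^G$. If a second subgroup $H'$ has the same property and $[W:W\cap H\cap H']\neq0$ in $k$, then
$$G=W(H\cap H'),$$
see Theorem~\ref{rings}. So in the non-modular situation $W$ and $G$ have the same orbits on pairs of cosets. The condition on the index cannot be dropped, and the analogue for three subgroups is false. The isomorphism in (\ref{BCthm}) persists if $k[V]^W$ is Cohen--Macaulay. Like those of~\cite{BC}, these results hold for actions on any normal graded algebra, and they come from a statement on modules of covariants, Theorem~\ref{covariants}.

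Next, let $G$ be an irreducible complex group. If $\C[V]^H$ is free over $\C[V]^G$, we prove in Theorem~\ref{irreducible} that
\begin{equation}\label{core}
G=W\cdot\bigcap_{g\in G}gHg^{-1}.
\end{equation}
Usually much more is true. {\em If $\dim V\neq2,4$ and $H$ does not contain $[G,G]$, then $\C[V]^H$ is free over $\C[V]^G$ if and only if $G=W$.} Thus any such subgroup can replace the trivial one in the Chevalley--Shephard--Todd theorem. The subgroups containing $[G,G]$ are covered by Stanley's work on semi-invariants~\cite{St}. So outside dimensions $2$ and $4$ we obtain all free extensions for irreducible groups, see Corollary~\ref{CST}. This part uses the classification of complex reflection groups. We have not decided whether (\ref{core}) holds for all reducible complex groups. It fails for modular ones.

Apart from~\cite{BC}, the closest earlier result is the purity theorem of Kantorovitz~\cite{Ka}: a finite extension of normal domains that has finite projective dimension and is unramified in codimension one is \'etale. It yields $G=WH$ when $k[V]^{WH}$ is a direct summand of $k[V]^H$, which need not hold in the modular situation. To treat general algebras we use the big Cohen--Macaulay algebras of Hochster and Huneke~\cite{HH}. Over $\C$ we use Springer's regular elements~\cite{Sp}, and the action of $G/W$ on generators of modules of covariants studied by Bonnaf\'e, Lehrer and Michel~\cite{BLM}. Chen~\cite{Ch} recently proved a relative Chevalley--Shephard--Todd theorem of another kind, in which $G=W$ is assumed and polynomiality descends from $k[V]^H$ to $k[V]^G$.

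\section{Preliminaries}
\subsection{Notation}
A {\em normal graded algebra} is a finitely generated, integrally closed graded domain $A=\bigoplus_{i\geq0}A_i$ with $A_0=k$. We write $A_+$ for its maximal homogeneous ideal and $Q(A)$ for its quotient field. Let $G$ be a finite group of graded $k$-automorphisms of $A$. Its {\em reflection subgroup} $W$ is generated by the inertia groups of the height one primes of $A$. For $A=k[V]$ this agrees with the definition above.

All $kG$-modules $M$ are finite dimensional, and $A^G(M):=(A\otimes_kM)^G$ is the {\em module of covariants}. It is finitely generated and reflexive, so a regular sequence of length two on $A^G$ is regular on it~\cite[Proposition 4, Lemma 3]{BC}. Galois descent gives
$$Q(A^K)\otimes_{A^G}A^G(M)=(Q(A)\otimes_kM)^K$$
for each subgroup $K$. For the permutation module we have $A^G(k(G/H))\simeq A^H$, by~\cite[Lemma 5]{BC}.

\subsection{Cohen--Macaulay extensions}
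Let $R$ be a normal graded algebra. By a {\em Cohen--Macaulay extension} of $R$ we mean a non-negatively graded domain $C\supseteq R$, integral over $R$, in which every homogeneous system of parameters of $R$ is a regular sequence. It need not be noetherian.

In positive characteristic, let $R^{+\mathrm{gr}}$ be the graded ring obtained by adjoining to $R$, in an algebraic closure of $Q(R)$, the roots of all homogeneous monic equations in a variable of integer degree. By~\cite[Theorem 5.15]{HH} it is a Cohen--Macaulay extension. Its part of degree zero is the algebraic closure of $k$. If $R=A^G$, then $R^{+\mathrm{gr}}=A^{+\mathrm{gr}}$, and each element of $G$ extends to a graded automorphism of this ring.

The following fact is standard.

\begin{lemma}\label{tor}
Let $C$ be a Cohen--Macaulay extension of $R$, and $P$ a finitely generated graded $R$-module of finite projective dimension. Then $\Tor_i^R(C,P)=0$ for $i>0$.
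\end{lemma}

\begin{proof}
Take a finite graded free resolution of $P$. By the acyclicity criterion~\cite[Theorem 9.1.6]{BH}, the minors of the expected size of the $i$-th differential generate the unit ideal or a homogeneous ideal of height at least $i$. In the second case this ideal contains $i$ members of a homogeneous system of parameters, which form a regular sequence on $C$. The same criterion, which allows infinitely generated modules, shows that the resolution stays acyclic after tensoring with $C$.
\end{proof}

\section{Modules of covariants of finite projective dimension}
We first show that the $G$-covariants generate the $W$-covariants over any Cohen--Macaulay extension. For free modules of covariants no extension is needed, by~\cite[Theorem 2]{BC}.

\begin{proposition}\label{span}
Let $A$ be a normal graded algebra and $W\leq K\leq G$. Suppose that $P:=A^G(M)$ has finite projective dimension over $R:=A^G$. Let $C\supseteq A^K$ be a Cohen--Macaulay extension of $R$. Then $C\otimes_RP$ is torsion free, and inside $Q(C)\otimes_RP$ it contains $A^K(M)$.
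\end{proposition}

\begin{proof}
Let $\mathfrak p\subset R$ be a prime of height at most one. The inertia groups of $G/W$ at the primes of $A^W$ over $\mathfrak p$ are images of inertia groups in $G$, so they are trivial. Hence $R_{\mathfrak p}\subset(A^W)_{\mathfrak p}$ is a Galois extension of rings, and by descent $A^W\otimes_RP\to A^W(M)$ is bijective at $\mathfrak p$. As $P_{\mathfrak p}$ is free, taking $K$-invariants shows the same for
$$\mu:A^K\otimes_RP\to A^K(M).$$

So there is a homogeneous ideal, contained in no prime of height at most one, that annihilates the cokernel of $\mu$ and outside whose zero set $P$ is locally free. If it is the unit ideal we are done. Otherwise it contains a homogeneous regular sequence $u,v$, which is also regular on $P$. The modules $P/uP$ and $P/(u,v)P$ have finite projective dimension. Applying Lemma~\ref{tor} to them, we find that $u,v$ is regular on $L:=C\otimes_RP$. In particular $L$ embeds in the projective $C[u^{-1}]$-module $L[u^{-1}]$, so it is torsion free.

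Let $\omega\in A^K(M)$. Then $u\omega,v\omega\in L$ and $v(u\omega)=u(v\omega)$. Regularity gives $u\omega\in uL$, and so $\omega\in L$.
\end{proof}

\begin{theorem}\label{covariants}
Let $A$ be a normal graded algebra, and suppose that $A^G(M)$ has finite projective dimension over $A^G$.

(i) We have $M^W=M^G$.

(ii) For $g\in G$ and $\phi\in E:=\End_{kW}(M)$, the element $g\phi g^{-1}-\phi$ lies in the Jacobson radical of $E$.

(iii) If $W\leq K\leq G$ and $A^K$ is Cohen--Macaulay, then multiplication gives $A^K\otimes_{A^G}A^G(M)\simeq A^K(M)$. The graded Betti numbers of $A^K(M)$ over $A^K$ are those of $A^G(M)$ over $A^G$.
\end{theorem}

\begin{proof}
For (iii), apply Proposition~\ref{span} and Lemma~\ref{tor} with $C=A^K$.

For (i) and (ii) we may assume that $k$ is separably closed. Indeed, after this base change $A$ is still normal and connected, hence a domain. The group $W$ is unchanged, and the conclusions descend.

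Suppose first that $A$ is Cohen--Macaulay or that the characteristic is positive. Take $C=A$ or $C=A^{+\mathrm{gr}}$, respectively. Each $g\in G$ extends to a graded automorphism $\tilde g$ of $C$. This is the identity on $C_0$, since $C_0$ is purely inseparable over $k$. Let $L\subseteq C\otimes_kM$ be the $C$-span of $A^G(M)$. By Proposition~\ref{span} it contains $A^W(M)$. In degree zero this says $M^W\subseteq C_0\otimes_kM^G$, which proves (i).

The algebra $E$ maps $A^G(M)$ into $A^W(M)$. So it acts on $L$, by $C$-linear maps of degree zero. This action is faithful, because $L$ spans $Q(C)\otimes_kM$. Let $J$ be the kernel of the action of $E$ on $L/C_+L$. Then $J^nL\subseteq C_+^nL$, so $J^n$ kills all elements of $L$ of degree less than $n$. Since $L$ is finitely generated, $J$ is nilpotent. Now $\tilde g\otimes g$ fixes $A^G(M)$ pointwise, so it acts trivially on $L/C_+L$. It also conjugates $\phi$ into $g\phi g^{-1}$. Hence $g\phi g^{-1}-\phi\in J$, which proves (ii).

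In characteristic zero, (i) and (ii) say that the invariants of $W$ and of $G$ have the same dimension, both in $M$ and in $\End_k(M)$. We reduce modulo a prime. The algebra $A$, the action, the module $M$ and a finite free resolution of $A^G(M)$ are defined over a finitely generated subring $D\subset k$ containing $1/|G|$. Over $D$, taking invariants commutes with base change. After inverting an element of $D$, generic freeness ensures that the resolution stays exact on all fibres. We may also assume that the fibres of $A$ are geometrically normal, and that the fixed locus of each $g\in G$ has constant dimension in the fibres. The action on a closed fibre is then faithful with reflection subgroup $W$. The case already proved, together with Maschke's theorem, gives the two equalities of dimensions.
\end{proof}

\begin{corollary}\label{semisimple}
Suppose in addition that $M$ is semisimple as a $kW$-module. Then $\End_{kW}(M)=\End_{kG}(M)$, and every $kW$-submodule of $M$ is $G$-stable. In particular, a simple $kG$-module whose module of covariants has finite projective dimension is simple over $kW$.
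\end{corollary}

\begin{proof}
The radical of $E$ is zero, and every $kW$-submodule is the image of an element of $E$. A simple $kG$-module is semisimple over $kW$ by Clifford's theorem.
\end{proof}

\section{Extensions of algebras of invariants}
\subsection{Generalization of the theorem of Broer and Chuai}
We apply Theorem~\ref{covariants} to permutation modules.

\begin{theorem}\label{rings}
Let $A$ be a normal graded algebra over any field, $G$ a finite group of graded automorphisms, and $H<G$. Suppose that $A^H$ has finite projective dimension over $A^G$.

(i) We have $G=WH$.

(ii) If $A^{H'}$ also has finite projective dimension over $A^G$, and $[W:W\cap H\cap H']\neq0$ in $k$, then $G=W(H\cap H')$. In particular, if $|W|\neq0$ in $k$, then $W$ and $G$ have the same orbits on $G/H\times G/H$.

(iii) If $W\leq K\leq G$ and $A^K$ is Cohen--Macaulay, then multiplication gives
$$A^K\otimes_{A^G}A^H\simeq A^{K\cap H},$$
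and $A^{K\cap H}$ has the same graded Betti numbers over $A^K$ as $A^H$ has over $A^G$.
\end{theorem}

\begin{proof}
Take $M=k(G/H)$. The dimension of $M^W$ is the number of $W$-orbits on $G/H$, so (i) follows from Theorem~\ref{covariants}(i). Then $G/H=K/(K\cap H)$, and (iii) follows from Theorem~\ref{covariants}(iii).

For (ii), take $M=k(G/H)\oplus k(G/H')$. The incidence matrix of a $W$-orbit $\Delta\subseteq G/H\times G/H'$ defines an element $\phi_\Delta\in\End_{kW}(M)$, and so does its transpose $\phi_\Delta^t$. Let $\Delta$ be the orbit of $(H,H')$, and suppose that $g\Delta\neq\Delta$ for some $g\in G$. These two $W$-orbits are disjoint, so
$$\phi_\Delta^t(\phi_\Delta-g\phi_\Delta g^{-1})=\phi_\Delta^t(\phi_\Delta-\phi_{g\Delta})$$
has trace $|\Delta|=[W:W\cap H\cap H']\neq0$. But it is nilpotent by Theorem~\ref{covariants}(ii). Hence $\Delta$ is $G$-stable, which means that $G=W(H\cap H')$. For the last assertion let $H'$ run through the conjugates of $H$.
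\end{proof}

\subsection{Irreducible complex groups}
We use the Shephard--Todd notation $G(r,e,n)$ and $G_4,\ldots,G_{37}$ for the irreducible reflection groups.

\begin{theorem}\label{irreducible}
Let $G<\GL(V)$ be an irreducible finite complex group, and suppose that $\C[V]^H$ is free over $\C[V]^G$.

(i) The group $G$ is generated by its reflections and $\bigcap_{g\in G}gHg^{-1}$.

(ii) Suppose that $[G,G]\not\subseteq H$. Then $G=W$, unless $W$ is irreducible of type $G(r,e,2)$, $G(r,e,4)$ or $G_{28}=W(F_4)$.
\end{theorem}

The proof is given in Section~\ref{proof}.

For a linear character $\lambda$ of $G$, let $f_\lambda$ be Stanley's product of linear forms generating the $W$-semi-invariants of type $\lambda|_W$. The $G$-semi-invariants of type $\lambda$ form a free module if and only if $f_\lambda$ is one of them~\cite{St}.

\begin{corollary}\label{CST}
Let $G<\GL(V)$ be an irreducible finite complex group with $\dim V\neq2,4$. Then $\C[V]^H$ is free over $\C[V]^G$ if and only if one of the following holds:

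(a) $G$ is generated by reflections;

(b) $H\supseteq[G,G]$, and $f_\lambda$ is a $G$-semi-invariant of type $\lambda$ for every character $\lambda$ of $G/H$.
\end{corollary}

\begin{proof}
In case (a), $\C[V]^H$ is a direct summand of the free module $\C[V]$. If $H\supseteq[G,G]$, it is the direct sum of the modules of semi-invariants for the characters of $G/H$. Theorem~\ref{irreducible}(ii) excludes all other cases.
\end{proof}

\subsection{Examples}
The following examples show the need for the restrictions in Theorems~\ref{rings} and~\ref{irreducible}.

\begin{example}
The Cohen--Macaulay condition in Theorem~\ref{rings}(iii) cannot be dropped. Let $k=\F_3$, and let $B$ be the coordinate ring of three copies of the permutation representation of $S_3$. Let $x_1,x_2,x_3$ be the three coordinate sums. Put $A=B[y_1,y_2,y_3]$, and let $W=\F_3^3$ act by $y_j\mapsto y_j+a_jx_j$. It is the reflection subgroup of $G=S_3\times W$. Take $H=S_3\times D$, with $D<W$ the diagonal, and $K=A_3\times W$.

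Stabilizers of monomials in $B$ are generated by transpositions, so $H^1(S_3,B)=0$. Taking invariants in the Koszul complex then shows that the first Koszul homology of $x_1,x_2,x_3$ on $B^{S_3}$ vanishes. So $B^{S_3}$ is flat over $k[x]$, and $A^G\subset A^H$ arises from $k[x,y]^W\subset k[x,y]^D$ by flat base change. Since $k[x,y]^W$ is a polynomial ring, $A^H$ has finite projective dimension over $A^G$.

Choose linear forms $z_j\in B$ on which a $3$-cycle acts by $z_j\mapsto z_j+x_j$. The determinant with rows $x,z,y$ lies in $A^{K\cap H}$, and its coefficient of $y_1$ is $x_2z_3-x_3z_2$. For an element of $A^KA^H=B^{A_3}k[x,y]^D$, the coefficient of $y_1$ lies in $(x_1,x_2,x_3)B^{A_3}$, whose quadratic part is $k[x]_2$. Hence $A^KA^H\neq A^{K\cap H}$. In particular $A^H$ is not free, by~\cite[Theorem 4]{BC}.
\end{example}

\begin{example}
Let $k=\F_p$, and let $H\neq1$ be a subgroup of $\GL(U)$ without reflections. Let $W=U^*$ act on $A=k[U][y]$ by $y\mapsto y+u$. It is the reflection subgroup of $G=W\rtimes H$. Here $A^H=k[U]^H[y]$ is free over $A^G=k[U]^H[\prod_u(y+u)]$. But $H$ is not normal, and $W(H\cap H')\neq G$ for each conjugate $H'\neq H$. So the index condition in Theorem~\ref{rings}(ii) is needed, and (\ref{core}) can fail for modular groups.
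\end{example}

\begin{example}
Let $G<\GL_3(\C)$ be generated by the group $W$ of sign changes and the scalar $i$. Let $H_{jl}$ be the stabilizer of $x_jx_l$, for $j<l$. Then $1,x_jx_l$ is a basis of $\C[V]^{H_{jl}}$ over $\C[V]^G$. The intersection of the three subgroups fixes $(x_1x_2x_3)^2$, so it lies in $W$. Thus Theorem~\ref{rings}(ii) does not extend to three subgroups.
\end{example}

\begin{example}
All three kinds of exceptions in Theorem~\ref{irreducible}(ii) occur. In each case below we take $G=W\langle i\rangle$. The scalar $i$ changes the sign of exactly two basic invariants of $W$, so the coset $iW$ contains no reflection. We give a non-normal subgroup $H_0<W$ of index three whose invariants have a basis over $\C[V]^W$ in degrees divisible by four. For $H=H_0\langle i\rangle$ this is also a basis of $\C[V]^H$ over $\C[V]^G$.

For $W=W(F_4)$ take $H_0=W(B_4)$. The quotient of the Hilbert series is $1+t^4+t^8$.

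For $W=G(2,1,4)$ take the stabilizer of $b=x_1^2x_2^2+x_3^2x_4^2$. The basis is $1,b,b^2$, as for the classical cubic resolvent.

For $W=G(30,10,2)$, with basic invariants $u=(xy)^3$ and $v=x^{30}+y^{30}$, take the stabilizer of $b=xy(x^{10}+y^{10})$. We have $b^3-3u^4b-uv=0$. This irreducible cubic has non-square discriminant and defines a surface with an isolated singularity. So $\C[u,v,b]$ is normal, and again $1,b,b^2$ is a basis.
\end{example}

\section{Proof of Theorem~\ref{irreducible}}\label{proof}
In this section $A=\C[V]$, and $N$ is the number of reflections in $G$. A vector or line is {\em regular} if it lies in no reflecting hyperplane. An integer $d$ is {\em regular} for a coset of $W$ if each root of unity of order $d$ is the eigenvalue of some element of that coset on a regular line. We take from~\cite{LT} the standard data on irreducible reflection groups: degrees, regular numbers, fields of definition, group structure and reflection subgroups.

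\subsection{Consequences of freeness}
Put $F(M):=A^W(M)/A^W_+A^W(M)$. This is a graded $G/W$-module of dimension $\dim M$. Its degrees are at most $N$, the top degree of the coinvariant algebra of $W$.

\begin{lemma}\label{fibre}
(i) The module $A^G(M)$ is free if and only if $G$ acts trivially on $F(M)$.

(ii) Suppose it is free, and let $g\in G$ fix $v\in V$. If $v$ is regular, then $g$ acts trivially on $M$. If $s\in W$ commutes with all reflections fixing $v$, then $[g,s]$ acts trivially on $M$.
\end{lemma}

\begin{proof}
By Chevalley's theorem and averaging, $A^W(M)\simeq A^W\otimes F(M)$ equivariantly. This gives one direction of (i), and Theorem~\ref{covariants}(iii) gives the other. For (ii), the module $A^{G_v}(M)$ is free by~\cite[Proposition 7]{BC}. Apply Theorem~\ref{covariants}(i) and Corollary~\ref{semisimple} to $G_v$.
\end{proof}

For a line $L$, let $o(L)$ be the least positive degree of a homogeneous $G$-invariant not vanishing on $L$. It is divisible by the order of each scalar by which an element of $G$ acts on $L$.

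\begin{lemma}\label{bound}
Let $A^H$ be free over $A^G$ with homogeneous basis $b_1=1,b_2,\ldots,b_m$, where $m>1$. For every regular line $L$,
$$o(L)\leq\frac{Nm}{m-1}\qquad\text{and}\qquad o(L)\leq2\max_j\deg b_j.$$
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_m$ represent $G/H$, and put
$$\delta:=\det(\Tr_H^G(b_jb_l))=\det(g_jb_l)^2.$$
By the Jacobian criterion~\cite[Theorem 3]{BC}, $\det(g_jb_l)$ is a non-zero multiple of $\prod_Ux_U^{s_U}$. Here $x_U$ defines the reflecting hyperplane $U$, and $s_U$ is the sum of the degrees of a basis of $A^{G_U}(\C(G/H))$. The pointwise stabilizer $G_U$ is cyclic, say of order $e_U$. An orbit of length $a$ on $G/H$ contributes $e_U(a-1)/2\leq(e_U-1)a/2$ to $s_U$. So $\deg\delta\leq Nm$, and $\delta$ does not vanish on $L$.

Some term in the expansion of $\det(\Tr_H^G(b_jb_l))$ is therefore non-zero on $L$. Its factors from rows $2,\ldots,m$ are invariants of positive degree, so each has degree at least $o(L)$. Both inequalities follow.
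\end{proof}

Now assume the hypotheses of Theorem~\ref{irreducible}. Put $\Omega=G/H$ and $m=|\Omega|$, and use a bar for images in the symmetric group of $\Omega$. Assertion (i) says $\bar G=\bar W$. If $\bar G$ is abelian, then $H\supseteq[G,G]$ and the theorem reduces to $G=WH$. {\em From now on we assume that $\bar G$ is not abelian.}

By Corollary~\ref{semisimple}, the irreducible $G$-constituents of $\C\Omega$ are irreducible for $W$. One of them, say $M$, has dimension greater than one. In particular $\bar W$ is not abelian.

We claim that $V$ is irreducible for $W$. As $W\neq1$, we have $V^W=0$. Write $W=\prod W_j$ and $V=\bigoplus V_j$ with irreducible factors. The group $G$ permutes the $V_j$ transitively. We have $M=\bigotimes M_j$ and $F(M)=\bigotimes F(M_j)$. By Schur's lemma, $g\in G$ acts on $F(M)$ as a tensor product of isomorphisms $F(M_j)\to F(M_l)$, where $gV_j=V_l$. This action is trivial, so $g$ fixes each index $j$ with $\dim M_j>1$. Hence there is only one factor.

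By Lemma~\ref{fibre}(i), our assumptions are now inherited by every group between $W$ and $G$, acting on the same set $\Omega$. Let $Z$ be the centre of $W$ and $z$ its order.

The normalizer of $W$ in $\GL(V)$ is known~\cite[Proposition 3.13]{BMM}. We regard $G(2,1,2)$ as $G(4,4,2)$. For the six groups
$$G(4,2,2),\quad G(3,3,3),\quad G(2,2,4),\quad G_5,\quad G_7,\quad G_{28}$$
its quotient by $\C^\times W$ is $S_3,A_4,S_3,C_2,C_2,C_2$, respectively. For the other groups $G(r,e,n)$ it is $\C^\times G(r,1,n)$, and in all remaining cases it is $\C^\times W$.

\subsection{The infinite series}
For $r=1$ we assume $n\geq5$ and take $S_n$ in its reflection representation. Adding a trivial summand does not change $F(M)$. The groups $S_3$ and $S_4$ are treated as $G(3,3,2)$ and $G(2,2,3)$. The next proof uses only the first few coefficients of the fake degrees; for a full study of their vanishing see~\cite{BKS}.

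\begin{lemma}\label{series}
Let $W=G(r,e,n)$ with $n\geq3$. Suppose that $G\setminus W$ contains $\gamma=\zeta x$, with $\zeta\in\C^\times$ and $x\in\hat W:=G(r,1,n)$. Then $n=4$ and $\zeta^r=-1$. Each non-linear $W$-constituent of $\C\Omega$ is the two-dimensional irreducible representation of $S_4$ twisted by a linear character of $\hat W$.
\end{lemma}

\begin{proof}
All groups between $W$ and $\hat W$ are generated by reflections. So $\gamma\notin\hat W$, that is, $\zeta^r\neq1$.

Let $M$ be a non-linear constituent and $\hat M$ any irreducible $\hat W$-module containing it. Since $\hat W/W$ is cyclic, $\hat M$ is induced from an extension of $M$ to its stabilizer $I$ in $\hat W$. Thus $F(\hat M)^{\hat W}\simeq F(M)^I$. We have $x\in I$, and by Schur's lemma $\gamma$ acts on $F(M)_j$ as $c\zeta^{-j}x$, with $c$ independent of $j$. As $\gamma$ acts trivially,
\begin{equation}\label{constant}
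\zeta^j\text{ is the same for all degrees $j$ occurring in }F(\hat M)^{\hat W}.
\end{equation}

The module $\hat M$ is indexed by an $r$-tuple $\lambda=(\lambda^0,\ldots,\lambda^{r-1})$ of partitions with $n$ boxes in all. Put $q=t^r$. By the hook formula for fake degrees~\cite{Stem}, the Hilbert series of $A^{\hat W}(\hat M)$ is
$$\frac{t^{b(\lambda)}}{\prod_{u\in\lambda}(1-q^{h(u)})},\qquad
b(\lambda)=\sum_j\Big(j|\lambda^j|+r\sum_l(l-1)\lambda^j_l\Big),$$
where $h(u)$ is the hook length of the box $u$.

The basic invariants of $W$ are $\pi=(x_1\cdots x_n)^{r/e}$ and $\hat W$-invariants of degrees $r,2r,\ldots,(n-1)r$. Twisting $\hat M$ by the character of $\pi$ replaces $\lambda$ by the cyclic shift $\tilde\lambda$ with $\tilde\lambda^j=\lambda^{j+r/e}$. We have $b(\tilde\lambda)+\deg\pi=b(\lambda)+ra$, where $a=\sum_{j<r/e}|\lambda^j|$. So $F(\hat M)^{\hat W}$ has Hilbert series
\begin{equation}\label{hook}
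t^{b(\lambda)}\cdot\frac{(1-q^a)\prod_{j=1}^{n-1}(1-q^j)}{\prod_{u\in\lambda}(1-q^{h(u)})}.
\end{equation}
Among the twists of $\hat M$ choose one with $a$ maximal. The fraction then has constant term $1$, and by (\ref{constant}) its coefficient of $q$ vanishes.

Let $c_j$ be the number of hooks of length $j$. If $a=1$, then $c_1=n$ and that coefficient is $n-2>0$. So $a\geq2$ and the coefficient is $c_1-1$. Hence $\lambda$ consists of a single rectangle, and $a=n$. Both sides of the rectangle are at least $2$, since $M$ is not linear. So $c_2=2$, and the fraction in (\ref{hook}) begins
$$1+q^2+(c_3-1)q^3+\cdots.$$
By (\ref{constant}), $\zeta^r=-1$ and $c_3=1$. The rectangle is therefore the $2\times2$ square.
\end{proof}

This proves (ii) for the infinite series, except for $W=G(3,3,3)$. In that case the non-linear irreducible characters of $W/Z$ are four characters of degree two. The normalizer permutes them as $A_4$, and their stabilizers are the conjugates of $\C^\times G(3,1,3)$. By Lemma~\ref{series}, an element of $G\setminus W$ fixes none of them. So if $G\neq W$, none occurs in $\C\Omega$, and $W':=[W,W]$ acts trivially on $\Omega/Z$. The orbits of the extraspecial $3$-group $W'$ on $\Omega$ then have size at most three. Hence $Z=[W',W']$ acts trivially, and so does $W'$. This is a contradiction, since $\bar W$ is not abelian.

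\subsection{The exceptional groups of rank at least three}
Let $W\neq G_{28}$ be one of these groups, and suppose $G\neq W$. We may assume that $\ell=[G:W]$ is prime. Then $G=W\langle\zeta\rangle$ for a scalar $\zeta$ of order $\ell z$. The largest degree $h$ of $W$ is regular, and we have the following data for $W=G_j$.
{\small
$$\begin{array}{c|cccccccccccccc}
j&23&24&25&26&27&29&30&31&32&33&34&35&36&37\\ \hline
z&2&2&3&6&6&4&2&4&6&2&6&1&2&2\\
h&10&14&12&18&30&20&30&24&30&18&42&12&18&30\\
N&15&21&24&33&45&40&60&60&80&45&126&36&63&120
\end{array}$$}

Let $Y\supseteq Z$ be the preimage in $W$ of the centre of $\bar W$. The quotient $W/Y$ is not cyclic, which restricts $Y$ as follows.
\begin{itemize}
\item For $G_{25}$ and $G_{26}$ we have $W/Z=3^2{:}\SL_2(3)$. So $Y$ lies in the group $\pm G(3,3,3)$ of exponent $6$, and $m\geq4$.
\item For $G_{29}$ and $G_{31}$ we have $W/Z=2^4.S_5$ and $2^4.S_6$. So $Y$ lies in the group $4\circ2^{1+4}$, whose elements have square $\pm1$, and $m\geq5$.
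\item Otherwise $W/Z$ has a unique minimal normal subgroup, which is non-abelian of index at most two. So $Y=Z$ and $m\geq5$.
\end{itemize}

Suppose that $\ell z$ divides $h$. Then some $w\in W$ has a regular eigenvector with eigenvalue $\zeta$. By Lemma~\ref{fibre}(ii), $\zeta^{-1}w$ acts trivially on $\Omega$, so $w\in Y$. By the list above this forces $W=G_{25}$ and $\ell=2$. But then $G=\pm G_{25}=G_{26}$ is generated by reflections, a contradiction.

So $\ell z$ does not divide $h$, and there is a regular line with $o(L)\geq\ell h$. Lemma~\ref{bound} gives $\ell h\leq4N/3$ for $G_{25}$ and $G_{26}$, and $\ell h\leq5N/4$ for the others. The table leaves only
$$\ell=2,\ j\in\{26,29,30,32,33,34,36,37\};\qquad \ell=3,\ j\in\{32,34\}.$$
The field of definition $k_0$ of $W$ is $\Q(i)$ for $j=29$, $\Q(\sqrt5)$ for $j=30$, and $\Q$ for $j=36,37$. In the other four cases it is $\Q(\omega)$, with $\omega$ of order three.

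In each case we choose a scalar $\xi\in G$, an element $w\in W$ having $\xi$ as a simple eigenvalue, and a reflection $s$ whose root lies in $\ker f(w)$. Here $f$ is the minimal polynomial of $\xi$ over $k_0$. Let $v$ be the $\xi$-eigenvector. A reflecting hyperplane through $v$ is defined over $k_0$, so it contains $\ker f(w)$ and hence the root of $s$. Therefore $s$ commutes with all reflections fixing $v$. Lemma~\ref{fibre}(ii), applied to $\xi^{-1}w$, shows that $[w,s]\in Y$. The choices are as follows.
\begin{itemize}
\item For $\ell=2$ and $j=30,33,34,36,37$, take $\xi=i$, and $w=(1234)$, $s=(13)$ in a reflection subgroup $S_4$. Then $[w,s]=(13)(24)$.
\item For $\ell=2$ and $j=26,32$, take $\xi=i$. In a reflection subgroup $G_4\simeq\SL_2(3)$ take $w$ of order four and any reflection $s$. Then $[w,s]$ has order four.
\item For $\ell=2$ and $j=29$, take $\xi^2=i$. In a reflection subgroup $G(4,4,3)$ take $s=(12)$ and $w:e_1\mapsto e_2\mapsto ie_1$, $e_3\mapsto-ie_3$. Then $[w,s]$ has eigenvalues $i,-i,1,1$.
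\item For $\ell=3$ and $j=34$, take $\xi^3=\omega$. In a reflection subgroup $G(3,3,4)$ take $s=(12)$ and $w:e_1\mapsto e_2\mapsto e_3\mapsto\omega e_1$, $e_4\mapsto\omega^{-1}e_4$. Then $[w,s]$ is a $3$-cycle.
\item For $\ell=3$ and $j=32$, take $\xi^3=\omega$. The reflection subgroup $G_{25}$ has $9$ among its degrees, so it contains an element $w$ with eigenvalue $\xi$. As $f$ is cubic, $\ker f(w)$ is the span of the roots of $G_{25}$. Take a reflection $s\in G_{25}$ not commuting with $w$. Then $[w,s]\neq1$ fixes a non-zero vector.
\end{itemize}
In no case does $[w,s]$ lie in $Y$. This contradiction proves (ii) for these groups.

\subsection{The exceptional groups of rank two}
Again suppose that $G=W\langle\gamma\rangle$ and that $\ell=[G:W]$ is prime. Choose basic invariants $f_1,f_2$ of $W$ that are eigenvectors of $\gamma$, of degrees $az\leq bz$. Neither is fixed by $\gamma$. Otherwise $\gamma$ would fix a non-zero point of $V/W$, and $W\gamma$ would contain a reflection. The degree $bz$ is regular except for $G_{15}$, where $(a,b)=(1,2)$.

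Suppose first that $\gamma\notin\C^\times W$. Then $W$ is $G_5$ or $G_7$, $\ell=2$, and $\gamma f_j=-f_j$. The group $G_7$ has equal degrees, so a scalar acts on $A^W$ in the same way as $\gamma$, contrary to our assumption. The group $G_5$ has degrees $6,12$ and $N=16$. The form $f_1$ vanishes on a regular line $L$, and $o(L)=24$. Lemma~\ref{bound} gives $m\leq3$. This is impossible, since $\bar W$ is non-abelian and generated by elements of order three.

So $G=WZ(G)$, where $Z(G)$ has order $\ell z$ and $\ell\nmid ab$. The subgroup $H'=HZ(G)$ is proper, since $\bar G$ is not abelian. Its invariant ring is a direct summand of $A^H$, so it is free. The degrees of its basis are divisible by $\ell z$ and are at most $N=az+bz-2$. Write $cz$ for the largest. Then
$$\ell\mid c,\qquad0<c\leq a+b-1.$$
If $a=1$, this gives $2\leq c<b$. In particular $W\neq G_{15}$, so in all cases Lemma~\ref{bound} gives $\ell b\leq2c$. This excludes $a=1$.

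The other pairs $(a,b)$ that occur are $(2,3)$, $(2,5)$, $(3,4)$ and $(3,5)$. For the first three, no prime $\ell\nmid ab$ satisfies $\ell b\leq2(a+b-1)$. The last belongs to $G_{22}$, with degrees $12,20$. There Lemma~\ref{bound} gives $40\leq30m/(m-1)$, so $m\leq4$, whereas $\bar W$ maps onto $W/Z=A_5$. This completes the proof of (ii).

\subsection{Proof of (i)}
It suffices to show that $\bar\gamma\in\bar W$ for each $\gamma\in G\setminus W$ whose order modulo $W$ is a prime power. By (ii), $W$ is $G(r,e,2)$, $G(r,e,4)$ or $G_{28}$. We are free to multiply $\gamma$ by elements of $W$.

We first observe that $\bar\gamma\in\bar W$ if $\bar W$ has an abelian subgroup $T$ of index two that is intransitive or commutes with $\bar\gamma$. Indeed, a transitive abelian group is its own centralizer. If $T$ is intransitive, it has two orbits $T\alpha_1$ and $T\alpha_2$. By Theorem~\ref{rings}(ii) we may assume that $\gamma$ fixes $\alpha_1$ and $\alpha_2$. The stabilizer of $\alpha_j$ in $\bar W$ lies in $T$, so it fixes $T\alpha_j$ pointwise. So does $\gamma$, because $W$ and $G$ have the same orbits on pairs. Hence $\bar\gamma=1$.

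For $W=G(4,2,2)$ we have $|W/Z|=4$, and $Z$ is intransitive. So $(W\cap H)Z$ lies in a subgroup of index two, which is abelian and intransitive. For the other groups $G(r,e,2)$ we may take $\gamma$ diagonal, and let $T$ be the image of the diagonal subgroup.

Let $W=G(r,e,4)$ and $\gamma\in\C^\times G(r,1,4)$. Again we take $\gamma$ diagonal. By Lemma~\ref{series} it acts as a scalar on each constituent of $\C\Omega$. By the same lemma, the elements of $W$ lying over $A_4$ have abelian image $T$. So the observation applies.

Up to conjugation in the normalizer, this leaves $W=G_{28}$, and $W=G(2,2,4)$ with $\gamma$ inducing triality. By Lemma~\ref{fibre}(ii) it is enough to find an element of $W\gamma$ fixing a regular vector. We use the tables of regular numbers of twisted Weyl groups in~\cite{Sp,BLM}.

For $G(2,2,4)$ we may take $\gamma=\zeta\sigma$, where $\sigma$ is a diagram automorphism of order three and the order of $\zeta$ is a power of three. Then $\zeta^3\in G$, so $\zeta^3=1$ by Lemma~\ref{series}. Both $1$ and $3$ are regular for $W\sigma$.

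For $G_{28}$ we have $N=24$ and $m\geq3$, so $o(L)\leq36$ for every regular line. The numbers $8$ and $12$ are regular for $W$. If $\gamma$ is a scalar of prime power order $d$, then $\operatorname{lcm}(d,8)$ and $\operatorname{lcm}(d,12)$ are at most $36$. Hence $d$ divides $8$ or $12$, and is regular. Otherwise we may take $\gamma=\zeta\sigma$, where $\sigma$ is the diagram involution and the order $d$ of $\zeta$ is a power of two. The numbers $1,2,4,8,24$ are regular for $W\sigma$. If $d\geq16$, the regularity of $24$ gives a line with $o(L)\geq48$. So $d$ divides $8$ and is regular for $W\sigma$. This proves Theorem~\ref{irreducible}. \qed

\begin{remark}
Assertion (i) also holds for all real groups, irreducible or not. In that case $G$ is generated by $W$ and the stabilizer of a chamber. This stabilizer fixes a regular vector, so it acts trivially on $G/H$ by Lemma~\ref{fibre}(ii).
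\end{remark}

\end{document}
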